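\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\TT{\mathbb T}
\def\XX{\mathbb X}\def\GG{\mathbb G}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cE{\mathcal E}\def\cC{\mathcal C}
\def\cF{\mathcal F}\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cZ{\mathcal Z}
\def\bx{{\bf x}}\def\by{{\bf y}}\def\bz{{\bf z}}\def\bj{{\bf j}}\def\bk{{\bf k}}
\def\bv{{\bf v}}\def\bw{{\bf w}}\def\bc{{\bf c}}\def\bb{{\bf b}}\def\bt{{\bf t}}
\def\bX{{\bf X}}\def\bE{{\bf E}}\def\one{{\bf 1}}
\def\balpha{\boldsymbol{\alpha}}
\def\Nm{{\rm Nm}\,}\def\eps{\varepsilon}\def\ii{{\rm i}}

\begin{document}

\title{Temporal Central and Local Limit Theorems\\ for Multidimensional Toral Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$, let $1,\alpha_1,\dots,\alpha_d$ be a basis of a totally real number field, and let $B$ be any box whose edges have the directions from $\balpha=(\alpha_1,\dots,\alpha_d)$ to its conjugates. We prove that, for almost all $\bx\in\TT^d$,
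\[
 \frac{\sum_{k=0}^{n-1}\one_B(\bx+k\balpha)-n|B|-A_N(\bx)}{\sigma_N}\;\stackrel{w}{\longrightarrow}\;\cN(0,1),
 \qquad \sigma_N=(\ln N)^{d/2+o(1)},
\]
where only the time $n\in\{0,\dots,N-1\}$ is random. This is a multidimensional version of Beck's theorem on quadratic rotations, and it needs no condition on the side lengths of $B$. We also prove the corresponding local limit theorem. As a consequence, we determine when the associated cylinder map is ergodic, and show that it is then boundedly rationally ergodic.
\end{abstract}

\section{Introduction}

Let $\balpha\in\RR^d$, $\bx\in\TT^d=\RR^d/\ZZ^d$, and let $B\subset\RR^d$ be a bounded set of volume $|B|$. Denote by $\one_B(\bx)$ the number of points of $\bx+\ZZ^d$ in $B$. If $B$ embeds in the torus, this is its indicator function. The local {\bf discrepancy} of the Kronecker sequence $(\bx+k\balpha)_{k\ge0}$ is
\[
 S_n(\bx)=\sum_{k=0}^{n-1}\one_B(\bx+k\balpha)-n|B|.
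\]
Fix $\balpha$, $B$ and $\bx$, and choose $n$ at random in $\{0,\dots,N-1\}$. In the terminology of [DS1], a {\it temporal central limit theorem} (TCLT) says that $S_n(\bx)$, suitably centred and normalised, tends to the Gaussian law. A {\it temporal local limit theorem} is finer. It counts the $n<N$ for which $S_n(\bx)$ lies in an interval of bounded length, and so describes the returns of the {\it cylinder map}
\[
 T_B(\bx,t)=(\bx+\balpha,\;t+\one_B(\bx)-|B|).
\]
This map acts on $\TT^d\times\GG$, where $\GG$ is the closure of $\ZZ+|B|\ZZ$. It preserves the Haar measure $\mu$, which we normalise so that $\{0\le t<1\}$ has measure one.

For $d=1$, Beck [Be] proved the TCLT for quadratic irrationals and intervals of rational length. Bromberg and Ulcigrai [BU] extended it to badly approximable rotations. It fails for almost every rotation [FH]. Dolgopyat and Sarig [DS2] recently proved the local theorem for badly approximable rotations and $B=[0,1/2)$. Oren [Or] determined when $T_B$ is ergodic. Its rational ergodicity and its visits to zero were studied in [AK], [ADDS] and [ABN]. All these works use continued fractions or an equivalent renormalisation.

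For $d\ge2$ this tool is missing. Beck pointed out that Littlewood's conjecture also stands in the way (see [Le1, \S1.1]). For boxes parallel to the axes, the small denominators are $\|\bk\cdot\balpha\|\prod_i\max(1,|k_i|)$, where $\|\cdot\|$ is the distance to $\ZZ$, and conjecturally they are never bounded away from zero. Dolgopyat and Fayad [DF] obtained a Cauchy law by taking $\balpha$, $\bx$ and a slanted box at random. Levin [Le1] avoided Littlewood's problem by using lattices from totally real fields, and proved a central limit theorem in which the sides of the box are random. In [Le2] he proved a TCLT for a fixed box and almost every starting point, with the adding machine in place of a translation, under a condition on the digits of the sides. For the ergodicity of some cocycles over $\TT^2$, see [CC]. We know of no earlier temporal limit theorem, central or local, for a fixed box and a translation that does not reduce to $d=1$.

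We work in the geometry of [Le1]. Let $d\ge2$, and let $1,\alpha_1,\dots,\alpha_d$ be a basis over $\QQ$ of a totally real field $K\subset\RR$. Denote the conjugates of $\gamma\in K$ by $\gamma^{(0)}=\gamma,\gamma^{(1)},\dots,\gamma^{(d)}$. The vectors $\bw_i=\balpha^{(i)}-\balpha$ $(1\le i\le d)$ form a basis of $\RR^d$. Put $D=|\det(\bw_1,\dots,\bw_d)|$. For $\by\in(0,\infty)^d$ let
\[
 B=\{t_1\bw_1+\dots+t_d\bw_d \;|\; 0\le t_i<y_i\},\qquad |B|=Dy_1\cdots y_d,
\]
\[
 A_N(\bx)=\frac1N\sum_{n=0}^{N-1}S_n(\bx),\qquad
 \sigma_N^2=\sum_{\|\bk\cdot\balpha\|\ge1/N}\frac{|\widehat{\one_B}(\bk)|^2}{4\sin^2(\pi\,\bk\cdot\balpha)} .
\]
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\medskip\noindent
{\bf Theorem 1.} {\it For every $\by$, every $\eps>0$ and all large $N$,
\[
 (\ln N)^{d-\eps}\ll\sigma_N^2\ll(\ln N)^d .
\]
For almost all $\by$ we have $\sigma_N^2\sim c_{\balpha}(\ln N)^d$, with $c_{\balpha}>0$ given by \eqref{const}.}

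\medskip\noindent
{\bf Theorem 2.} {\it For every $\by$ and almost all $\bx$,}
\[
 \sup_{t\in\RR}\Big|\frac1N\#\Big\{0\le n<N \;\Big|\; \frac{S_n(\bx)-A_N(\bx)}{\sigma_N}\le t\Big\}-\Phi(t)\Big|
 =O_{\bx}\big((\ln N)^{-1/20}\big).
\]

\medskip\noindent
{\bf Theorem 3.} {\it Let $\by$ be arbitrary. For almost all $\bx$,
\[
 \sup_{t\in\GG}\Big|\frac{\sigma_N}{N}\sum_{n=0}^{N-1}g\big(\bx+n\balpha,\,S_n(\bx)-t\big)
 -\varphi\Big(\frac{t-A_N(\bx)}{\sigma_N}\Big)\int g\,d\mu\Big|\longrightarrow0
\]
for all continuous compactly supported $g$ on $\TT^d\times\GG$. If $|B|\in K\setminus\QQ$, we require $g$ to depend only on its second variable. Moreover, uniformly in all $\bx\in\TT^d$ and $t\in\RR$,}
\begin{equation}\label{anti}
 \#\{0\le n<N \;|\; |S_n(\bx)-t|\le1\}\ll N(\ln N)^{-d/2+\eps}.
\end{equation}

For the last theorem, write $\Sigma_Ng=\sum_{n=0}^{N-1}g\circ T_B^n$. A conservative ergodic $T_B$ is {\it boundedly rationally ergodic} if there is a set $E$, $0<\mu(E)<\infty$, such that $\Sigma_N\one_E=O(a_N)$ uniformly on $E$, where $a_N=\mu(E)^{-2}\int_E\Sigma_N\one_E\,d\mu$. The {\it return sequence} $a_N$ is then asymptotically independent of $E$ (see [Aa, \S3.3]).

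\medskip\noindent
{\bf Theorem 4.} {\it The map $T_B$ is ergodic if and only if $|B|\notin K\setminus\QQ$. In that case it is boundedly rationally ergodic, with $a_N\sim N/(2\sqrt\pi\,\sigma_N)$. For $g\in L^1(\mu)$ we then have, in distribution on $\{0\le t<1\}$,}
\[
 \frac{\sigma_N}{N}\,\Sigma_Ng\;\stackrel{w}{\longrightarrow}\;\varphi(\zeta)\int g\,d\mu,\qquad \zeta\sim\cN(0,1).
\]

For example, let $\balpha=(\vartheta,\vartheta^2)$ with $\vartheta=2\cos(2\pi/7)$. Then $c_{\balpha}=1/(294R_K)$, where $R_K$ is the regulator. Circle rotations and adding machines have boxes of bounded discrepancy, but here no box is exceptional. We do not treat boxes parallel to the coordinate axes. For a prescribed starting point we prove only \eqref{anti}.

The proof is arranged as follows. In \S2.1 we replace $S_n$ by a trigonometric polynomial. In \S2.2 we deduce from the Subspace Theorem a packing inequality for the approximations of an arbitrary real vector by lattice points (Lemma 3). Its proof uses the filtrations of Faltings and W\"ustholz [FW] and an argument of Evertse and Ferretti [EF, \S15]. In \S2.3 this inequality gives the lower bound of the variance for every box. In \S2.4 we estimate the characteristic function near zero. There we follow the scheme of [Le1] and [Le2]: blocks separated by gaps, the $S$-unit theorem, and linear forms in logarithms. The main step towards the local theorem is Lemma 8 in \S2.5, which covers all other frequencies. It gains a contraction at each of many scales, in the spirit of Dolgopyat's method [Do], [DJ]. Theorems 3 and 4 follow in \S2.6. The constant $c_{\balpha}$ is computed in the Appendix.

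\section{Proof of the Theorems}

{\bf 2.1. Notation and Fourier expansion.}

\medskip
Put $e(t)=\exp(2\pi\ii t)$, $\log=\log_2$ and $m=\lceil\log N\rceil$. We assume that $m$ is large. Let $\bE_N$ denote the average over $0\le n<N$. Implied constants may depend on $\balpha$, $\by$ and fixed parameters such as $\eps$. A quantity is {\it negligible} if it is $O(m^{-A})$ for every $A$. We write $X\approx Y$ if $X-Y$ is negligible, and $X\lesssim Y$ if $X\le Y$ up to a negligible term.

We identify $\gamma\in K$ with $(\gamma^{(0)},\dots,\gamma^{(d)})\in\RR^{d+1}$, but $|\gamma|$ always means $|\gamma^{(0)}|$. Put $\Nm\gamma=|\gamma^{(0)}\cdots\gamma^{(d)}|$. The module $\cM=\ZZ+\ZZ\alpha_1+\dots+\ZZ\alpha_d$ is a lattice of covolume $D$. Its dual lattice $\Gamma$ also lies in $K$. Both have bounded denominators, so
\begin{equation}\label{norm}
 \Nm\gamma\gg1\qquad\text{for}\quad 0\ne\gamma\in\cM\cup\Gamma .
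\end{equation}
Hence a box $\prod_{i=0}^d[-r_i,r_i]$ contains $O(r_0\cdots r_d)$ nonzero points of $\cM$.

Let $U$ be the group of totally positive units $u$ with $u\cM=\cM$. By Dirichlet's theorem, the vectors $(\ln u^{(1)},\dots,\ln u^{(d)})$ form a lattice in $\RR^d$. Denote its covolume by $R_U$. For $\bj\in\RR^d$ we always put $j_0=-(j_1+\dots+j_d)$, and we choose $u_{\bj}\in U$ with
\[
 u_{\bj}^{(i)}\asymp2^{j_i}\qquad(0\le i\le d).
\]
Every $U$-orbit in $\cM\setminus\{0\}$ contains an element whose conjugates have comparable absolute values. So there are $O(T)$ orbits of norm at most $T$.

The group $U$ acts on the torus $\XX=\RR^{d+1}/\Gamma$ by coordinatewise multiplication. The characters of $\XX$ are $\chi_\gamma(\bz)=e(\sum_i\gamma^{(i)}z_i)$, $\gamma\in\cM$. Let $\bv_0,\dots,\bv_d$ be the standard basis of $\RR^{d+1}$. The map $\bz\mapsto\sum_iz_i(1,\balpha^{(i)})$ identifies $\XX$ with $\TT\times\TT^d$, and we regard $\TT^d$ as the subtorus $\{0\}\times\TT^d$. Then
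\[
 \bx+n\balpha=\bx+n\bv_0,\qquad \bw_i=\bv_i-\bv_0,\qquad \chi_{k_0+\bk\cdot\balpha}(\bx)=e(\bk\cdot\bx).
\]
The nontrivial characters of $\TT^d$ correspond bijectively to the $\gamma\in\cM$ with $0<|\gamma|<1/2$. In $L^2(\TT^d)$ we have
\[
 S_n=\sum_{0<|\gamma|<1/2}c_\gamma\,(e(n\gamma)-1)\chi_\gamma,\qquad
 c_\gamma=\frac{D}{e(\gamma)-1}\prod_{i=1}^d\int_0^{y_i}e\big(-t(\gamma^{(i)}-\gamma)\big)\,dt .
\]
Thus $c_{-\gamma}=\overline{c_\gamma}$, $\;\sigma_N^2=\sum_{|\gamma|\ge1/N}|c_\gamma|^2$, and
\[
 c_\gamma\ll1/\nu(\gamma),\qquad\text{where}\quad \nu(\gamma)=|\gamma|\prod_{i=1}^d\max(1,|\gamma^{(i)}|)\ge\Nm\gamma .
\]
If $|\gamma^{(i)}|\ge1$ for $1\le i\le d$, then
\begin{equation}\label{coef}
 c_\gamma=\frac{D}{(2\pi\ii)^{d+1}\gamma^{(0)}\cdots\gamma^{(d)}}
 \Big(\prod_{i=1}^d\big(1-e(-y_i\gamma^{(i)})\big)+O(|\gamma|)\Big).
\end{equation}
Let
\[
 Q=m^{10d},\quad \cE=\{\gamma\in\cM \;|\; 2^{-2m}\le|\gamma|<1/2,\ \nu(\gamma)\le Q\},\quad
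 F=\sum_{\gamma\in\cE}c_\gamma\chi_\gamma .
\]
By \eqref{norm}, $\log|\gamma^{(i)}|=O(m)$ for $\gamma\in\cE$ and all $i$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $l,T\ge1$. The sum of $|c_\gamma|^2$ over $2^{-l-1}\le|\gamma|<2^{-l}$ is $O(l^{d-1})$, and its part with $\nu(\gamma)>T$ is $O(l^{d-1}T^{-1/2})$. Moreover, $\#\cE\le m^{O(1)}$ and}
\begin{equation}\label{trunc}
 \|S_n-F(\cdot+n\balpha)+F\|_{L^2(\TT^d)}\ll m^{-2d}\qquad(0\le n\le2^m).
\end{equation}
{\bf Proof.} For $r\ge0$, the region $|\gamma|\asymp2^{-l}$, $\nu(\gamma)\le2^r$ is covered by $O((l+r)^{d-1})$ centred boxes of volume $O(2^r)$. So it contains $O(2^r(l+r)^{d-1})$ points of $\cM$. This bounds $\#\cE$, and summation over dyadic ranges of $\nu$ gives the first two assertions. The square of the norm in \eqref{trunc} is
$\ll m^dQ^{-1/2}+4^m\sum_{l\ge2m}4^{-l}l^{d-1}\ll m^{-4d}$. \qed

\bigskip\noindent
{\bf 2.2. Diophantine inequalities.}

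\medskip\noindent
{\bf Theorem A.} [ESS, Theorem 1.1] {\it Let $\beta_1,\dots,\beta_r\in K\setminus\{0\}$. The number of solutions of $\beta_1u_1+\dots+\beta_ru_r=1$ in $U^r$ with no vanishing subsum is bounded in terms of $r$ and $d$.}

\medskip\noindent
{\bf Lemma 2.} {\it Let $\cE'\subset\cE$ contain at most $\Omega\ge1$ points of each $U$-orbit, and let $a_\gamma\ll|c_\gamma|$. Then for each fixed $p\ge1$, both on $\XX$ and on $\TT^d$,}
\[
 \Big\|\sum_{\gamma\in\cE'}a_\gamma\chi_\gamma\Big\|_p\ll\Omega^{1/2}\log m .
\]
{\bf Proof.} We may assume that $p$ is even. First let $\cE'$ lie in one orbit, of norm $T$. The $p$-th moment is $O(T^{-p})$ times the number of tuples in $\cE'$ for which $\gamma_1-\gamma_2+\dots-\gamma_p$ is an integer. This integer is $O(1)$. Remove minimal vanishing subsums one after another. There are at most $p/2$ of them, and by Theorem A each can be chosen in $O(\Omega)$ ways. The remaining terms, if any, can be chosen in $O(1)$ ways. So the norm is $O(\Omega^{1/2}/T)$. The sum of $1/T$ over the orbits of norm at most $Q$ is $O(\log Q)$. \qed

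\medskip\noindent
{\bf Theorem B.} [BW] {\it Let $\beta_1,\dots,\beta_r$ be positive elements of $K$, of logarithmic heights at most $h_1,\dots,h_r$, where $h_l\ge1$. Let $b_1,\dots,b_r$ be integers with $|b_l|\le b$, where $b\ge2$. If $\beta=\prod_l\beta_l^{b_l}\ne1$, then $|\beta-1|\ge\exp(-Ch_1\cdots h_r\ln b)$ with $C=C(r,d)$.}

\medskip\noindent
{\bf Corollary 1.} {\it If $\gamma,\gamma'\in\cE$ and $\gamma+\gamma'\ne0$, then $|\gamma+\gamma'|\ge|\gamma|\,2^{-O(\log^2m)}$.}

\medskip\noindent
{\bf Proof.} The number $|\gamma'/\gamma|$ is a product of an element of logarithmic height $O(\log m)$ and of fixed generators of $U$ with exponents $O(m)$. Apply Theorem B when $\gamma$ and $\gamma'$ have opposite signs. \qed

\medskip
We use Schmidt's Subspace Theorem in the following form.

\medskip\noindent
{\bf Theorem C.} [BG, \S7.2] {\it Let $r\ge2$ and $\delta>0$. For $0\le i\le d$, let $\cL_{i1},\dots,\cL_{ir}$ be independent linear forms in $r$ variables over $K$. Then the nonzero $\bX\in\cO_K^r$ with
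\[
 \prod_{i=0}^d\prod_{l=1}^r|\cL_{il}(\bX)^{(i)}|<\Big(\max_{i,l}|X_l^{(i)}|\Big)^{-\delta}
\]
lie in finitely many proper subspaces of $K^r$.}

\medskip
In the next lemma the point $\bz$ is arbitrary, and the estimate is uniform in $\bz$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $k\ge1$, $\eps>0$, and let $L$ be large in terms of $k$, $\eps$ and $\Gamma$. Let $\bz\in\RR^{d+1}$, and let $\lambda_1,\dots,\lambda_k\in\Gamma$ be distinct. Suppose that $|z_i-\lambda_a^{(i)}|\le2^{-p_{a,i}}$ and $|p_{a,i}|\le L$ for all $a$ and $i$. Then}
\[
 \sum_{a=1}^k\sum_{i=0}^dp_{a,i}\le\sum_{i=0}^d\max_ap_{a,i}+\eps L .
\]
{\bf Proof.} Take a sequence of counterexamples with $L\to\infty$. We may assume that $p_{a,i}/L\to\varpi_{a,i}\in[-1,1]$. For $\bc\in K^k$ put $\varpi_i(\bc)=\min\{\varpi_{a,i} \,|\, c_a\ne0\}$, with $\varpi_i(0)=\infty$. For a subspace $V\subset K^k$ put
\[
 V_i^t=\{\bc\in V \,|\, \varpi_i(\bc)\ge t\},\qquad
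 \deg_iV=\int_{-1}^1\dim V_i^t\,dt-\dim V,
\]
and $\deg V=\sum_{i=0}^d\deg_iV$. The sum of $\varpi_i$ over a basis of $V$ is at most $\deg_iV$, with equality for a basis adapted to the flag $(V_i^t)_t$. The degree takes finitely many values, and
\[
 \deg(V+V')+\deg(V\cap V')\ge\deg V+\deg V' .
\]
Hence, among the subspaces of $\Pi=\{\bc \,|\, \sum_a c_a=0\}$ of maximal degree, there is one contained in all the others. Call it $V$. For each $i$, consider the basis of $\Pi$ obtained by subtracting the unit vector with the largest $\varpi_{a,i}$ from the other unit vectors. It shows that
\[
 \deg\Pi\ge\sum_i\Big(\sum_a\varpi_{a,i}-\max_a\varpi_{a,i}\Big)\ge\eps .
\]
So $V\ne0$, and every proper subspace of $V$ has smaller degree than $V$.

We claim that $V$ contains the difference of two distinct unit vectors. The annihilator $V^\perp\subset K^k$ contains $\one=(1,\dots,1)$. Given $\bb\in V^\perp$, choose $t\in K$ so that $\bb+t\one$ has no zero coordinate. Coordinatewise multiplication by $\bb+t\one$ preserves dimensions and degrees, and maps $V$ into $\Pi$. Therefore it maps $V$ onto $V$, and $\bb V\subset V$. It follows that $V^\perp$ is a subalgebra of $K^k$ containing $\one$. Since $V^\perp\ne K^k$, it fails to separate some two coordinates. This proves the claim.

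Put $\Lambda(\bc)=\sum_ac_a\lambda_a\in K$. By the claim, $\Lambda$ never vanishes identically on $V$. For a fixed nonzero $\bc\in\Pi$,
\begin{equation}\label{Lam}
 |\Lambda(\bc)^{(i)}|=\Big|\sum_ac_a^{(i)}(\lambda_a^{(i)}-z_i)\Big|\le2^{-(\varpi_i(\bc)+o(1))L}.
\end{equation}
Let $V'\subset V$ be a subspace of the largest dimension on which $\Lambda$ vanishes for infinitely many terms of our sequence, and keep only these terms. Then $r=\dim V/V'\ge1$. For each $i$, take a basis of $V$ adapted both to $(V_i^t)_t$ and to $V'$. Let $\bc_{i1},\dots,\bc_{ir}$ be its vectors outside $V'$. By \eqref{Lam},
\[
 \prod_{i=0}^d\prod_{l=1}^r|\Lambda(\bc_{il})^{(i)}|\le2^{-(\deg V-\deg V'+o(1))L},\qquad \deg V>\deg V'.
\]
After multiplying the $\bc_{il}$ by a fixed integer, we have $\bX=(\Lambda(\bc_{0l}))_{l\le r}\in\cO_K^r$. The conjugates of its coordinates are $O(2^{2L})$. For each $i$, the numbers $\Lambda(\bc_{il})$ are the values at $\bX$ of $r$ fixed independent forms. By Theorem C, infinitely many of the $\bX$ lie in one proper subspace of $K^r$. For $r=1$ the same follows from the integrality of the norm. So $\Lambda$ vanishes infinitely often at a fixed vector of $V\setminus V'$. This contradicts the choice of $V'$. \qed

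\bigskip\noindent
{\bf 2.3. Lower bound of the variance.}

\medskip
For $\bz\in\RR^{d+1}$ and $\bj\in\RR^d$ let
\[
 \|\bz\|_{\bj}=\min_{\lambda\in\Gamma}\,\max_{0\le i\le d}2^{j_i}|z_i-\lambda^{(i)}| .
\]
This is comparable to the distance from $u_{\bj}\bz$ to $0$ in $\XX$. To $\bz$ and $\lambda\in\Gamma$ we attach the numbers $p_i=-\log|z_i-\lambda^{(i)}|\in\RR\cup\{\infty\}$ and the {\it simplex}
\[
 \{\bj\in\RR^d \;|\; j_i\le p_i,\ 0\le i\le d\}
\]
of {\it size} $\ell=p_0+\dots+p_d$. If $0\le\ell<\infty$, it has volume $\ell^d/d!$ and fits in a cube of side $\ell$. If $\|\bz\|_{\bj}<2^{-h}$ with $h>0$, then $\bj$ lies in a simplex of $\bz$ with $p_i>j_i+h$ for all $i$.

Let $\theta=\theta(d)>0$ be a small constant, fixed in the next proof. A cube $\cC\subset\RR^d$ of side $L$, parallel to the axes, is {\it good for} $\bz$ if $\|\bz\|_{\bj}\ge2^{-\theta L}$ for all $\bj\in\cC$.

\medskip\noindent
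{\bf Lemma 4.} {\it For every $\eps>0$ there are $M$ and $L_0$ with the following property. Let a cube of side $L$ be good for at most $2d+1$ given points, and let $L_0\le s_0\le L$. Then it can be divided into equal cubes of side $s\in(s_0/M,s_0]$, at least $(L/s)^{d-\eps}$ of which are good for all these points.}

\medskip\noindent
{\bf Proof.} Divide the cube $\cC$ into $M^d$ equal subcubes. We show that at least $(M/4)^d$ of them are good, if $M$ is large and $L$ is large in terms of $M$. The lemma then follows by iteration, with $M^\eps\ge4^d$.

Multiplication of the points by a unit translates all their simplices. So we may assume that $0\in\cC$. Let $\cC'$ be the concentric cube of side $L/2$, and let $\theta\le1/(8d)$. Suppose that a simplex of one of the given points $\bz$ meets $\cC'$ at $\bj$. Then
\[
 0\le p_i-j_i\le2(d+1)\theta L\qquad(0\le i\le d).
\]
Indeed, otherwise we increase the offending $j_i$ by $2d\theta L$ and decrease the other $d$ numbers among $j_0,\dots,j_d$ by $2\theta L$. This gives a point $\bj'\in\cC$ with $\|\bz\|_{\bj'}\le2^{-2\theta L}$, which is impossible.

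Thus these simplices have $\ell\le2(d+1)^2\theta L$ and $|p_i|\le(d+1)L$. By Lemma 3, any $k$ of them have total size at most $(d+2)^2L$, once $L$ is large in terms of $k$. We use this for all $k\le(d+2)^2M/\theta+1$. It follows that those of size at least $\theta L/M$ are at most $(d+2)^2M/\theta$ in number, and have total size at most $(d+2)^2L$. For all the given points together, they meet at most
\[
 \sum(\ell M/L+2)^d\le C(d)\,(\theta^{d-1}M^d+M/\theta)
\]
subcubes. Every other subcube contained in $\cC'$ is good, and $\cC'$ contains at least $(M/3)^d$ subcubes. Since $d\ge2$, it remains to choose $\theta$ small and then $M$ large. \qed

\medskip
The next lemma provides a cube to start from. It uses the fact that $y_i\bv_i$ lies on a coordinate axis.

\medskip\noindent
{\bf Lemma 5.} {\it Let $q\ge1$ be fixed. There is $c>0$ such that, for all large $m$, some cube in $[cm,m/(4d)]^d$ of side at least $cm$ is good for $qy_1\bv_1,\dots,qy_d\bv_d$.}

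\medskip\noindent
{\bf Proof.} Put $L=m/(4d)$, and let $M$ be a large integer depending only on $d$. Truncate each simplex of $qy_i\bv_i$ by replacing $p_0$ with $\min(p_0,0)$, and $p_l$ with $\min(p_l,L)$ for $l\ge1$. Its intersection with $[0,L]^d$ does not change. Let $\cF_i$ be the family of truncated simplices with $\lambda\ne0$ that meet $[0,L]^d$ and have size at least $\theta L/(6M)$.

The truncated simplex of $\lambda=0$ has size $(d-1)L+O(1)$. Apply Lemma 3 to it together with any bounded number of members of $\cF_i$. The sum of the maxima is at most $dL$. As in the previous proof, we find that $\cF_i$ has $O(M)$ members, of total size at most $(1+o(1))L$. So $\cF_i$ covers at most the proportion $1/d!+o(1)$ of $[0,L]^d$. Truncating at $L/6$, we get the same bound for $[0,L/6]^d$.

We claim that $\cF_1,\dots,\cF_d$ together cover at most the proportion $0.95$ of one of these two cubes. This is clear for $d\ge3$. For $d=2$ it suffices to show that $\cF_1$ covers at most $0.4$ of one of them. Suppose that it covers more than $0.4$ of $[0,L]^2$. Then the squares of its sizes add up to more than $0.8L^2$, so its largest triangle has size at least $0.87L$. The other triangles have total area at most $0.01L^2=0.36(L/6)^2$. The largest one covers an area of at least $0.39L^2$ in $[0,L]^2$, and so it has $p_2\ge0.39L$. Its $\lambda$ satisfies $\lambda^{(1)}=O(1)$ and $|\lambda^{(2)}|\le2^{-0.39L}$. By \eqref{norm}, $|\lambda^{(0)}|\gg2^{0.39L}$. Hence this triangle lies in $j_1+j_2\ge0.38L$ and misses $[0,L/6]^2$. The claim follows.

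Divide the cube given by the claim into $M^d$ equal subcubes. Those that meet a simplex of size $\ell$ lie in an enlargement of it of size $\ell+2dL/M$. These enlargements add a total volume $O(L^d/M)$. The subcubes touching the boundary also have volume $O(L^d/M)$. So, for large $M$, some interior subcube meets no member of any $\cF_i$. It misses the simplices of $\lambda=0$ too, since they lie in $j_i\le O(1)$. This subcube is good. \qed

\medskip\noindent
{\bf Lemma 6.} {\it There is an integer $q=q(d)\ge1$ such that for every $\delta>0$ there is $\delta'>0$ with the following property. Let $1\le r\le2d+1$ and $\|q\bz_a\|_{\bj}\ge\delta$ for $1\le a\le r$. Then

{\rm(i)} one of the $2^r$ sums $\sum_{a\in I}\bz_a$ is at $\|\cdot\|_{\bj}$-distance at least $\delta'$ from all the others;

{\rm(ii)} there is $\gamma\in\cM$ with $\delta'\le2^{-j_i}|\gamma^{(i)}|\le1/\delta'$ for $0\le i\le d$, and $\prod_a|\chi_\gamma(\bz_a)-1|\ge\delta'$.}

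\medskip\noindent
{\bf Proof.} Let $q$ be a common multiple of the orders of the torsion subgroups of $\ZZ^r/\langle\mathcal R\rangle$, for all $r\le2d+1$ and $\mathcal R\subset\{0,\pm1\}^r$. Multiplying by $u_{\bj}$, we reduce to $\bj=0$. The admissible tuples form a compact subset of $\XX^r$, and both conclusions persist near a given tuple with $\delta'/2$ in place of $\delta'$. So it suffices to find some $\delta'>0$ for each tuple.

Let $\mathcal R$ be the set of relations $\sum_a n_a\bz_a=0$ in $\XX$ with $n_a\in\{0,\pm1\}$. Since $q\bz_a\ne0$, no unit vector lies in the rational span of $\mathcal R$. Hence there is a real vector $(b_a)$ orthogonal to $\mathcal R$ with all $b_a\ne0$. The set $I=\{a \,|\, b_a>0\}$ is the only one that maximises $\sum_{a\in I}b_a$. Therefore $\sum_{a\in I}\bz_a$ differs from all the other sums, and (i) follows. In particular, the convolution of the measures $\delta_{\bz_a}-\delta_0$ is nonzero. One of its Fourier coefficients gives (ii). \qed

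\medskip
We fix this $q$. Applying Lemma 4 with $s_0=L_0$, and Lemma 6 at the centres of the resulting cubes, we obtain the following.

\medskip\noindent
{\bf Corollary 2.} {\it Let a cube of large side $L$ be good for $q\bz_1,\dots,q\bz_r$, where $1\le r\le2d+1$. Then {\rm(i)} holds at some $\bj$ with $\delta'\gg1$. Moreover, there are $\gg L^{d-\eps}$ elements $\gamma\in\cM$ such that $\Nm\gamma\ll1$, the point $(\log|\gamma^{(i)}|)_{1\le i\le d}$ is within $O(1)$ of the cube, and $\prod_a|\chi_\gamma(\bz_a)-1|\gg1$.}

\medskip\noindent
{\bf Proof of the bounds in Theorem 1.} Lemma 1 gives the upper bound. By Lemma 5, Corollary 2 and \eqref{coef}, there are $\gg m^{d-\eps}$ elements $\gamma$ with $|\gamma|\gg2^{-m/4}$ and $|c_\gamma|\gg1$. This gives the lower bound. \qed

\bigskip\noindent
{\bf 2.4. The characteristic function near zero.}

\medskip
Let
\[
 f_N(\xi,\omega;\bx)=\bE_N\,e(\xi S_n(\bx)+n\omega).
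\]
{\bf Lemma 7.} {\it Let $\eps>0$. For almost all $\bx$, uniformly in $|\xi|\le1$,
\[
 f_N(\xi,0;\bx)=e(\xi A_N(\bx))\exp(-2\pi^2\xi^2\sigma_N^2)+O_{\bx}\big(m^{-1/4+3\eps}(\tau+\tau^3)\big),
\]
where $\tau=|\xi|m^{d/2}$. Moreover, $A_N/\sigma_N\stackrel{w}{\to}\cN(0,1)$ as a random variable on $\TT^d$.}

\medskip\noindent
{\bf Proof.} We may assume that $\eps$ is small. Put $W=\sqrt m$, $W'=\log^3m$, $R=[W]-1$, $V=m^{d/2-1/4+\eps}$, and
\[
 I_r=[rW,(r+1)W-W')\quad(1\le r\le R),\qquad I_0=[0,m+W']\setminus\bigcup_{r\ge1}I_r .
\]
Let $F_r$ be the part of $F$ with $-\log|\gamma|\in I_r$. It is real, and it contains $O(m^{d-1}WW')$ terms from each orbit. By Lemma 2, $\|F_r\|_p\ll m^{d/2-1/4}\log^3m$ for $0\le r\le R$.

Put $X_r(n)=F_r(\bx+n\balpha)$, $Z_r=X_r+\dots+X_R$ and $Z_{R+1}=0$. For nonnegative sequences, $\bE_N\le2\bE_{2^m}$. We use Markov's inequality with a large $p$, the estimate \eqref{trunc}, and the Borel--Cantelli lemma in $m$. For almost all $\bx$ and all large $N$ we get
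\[
 \bE_N|X_r|^3\le V^3\quad(0\le r\le R),\qquad \bE_N|S_n(\bx)-F(\bx+n\balpha)+F(\bx)|\le1 .
\]
The terms of $F$ with $|\gamma|<2^{-m-W'}$ vary negligibly over $n<N$, and $\bE_NZ_1\approx0$. Together with Lemma 1, this gives
\begin{equation}\label{blocks}
 \bE_N|S_n(\bx)-A_N(\bx)-Z_1(n)|\ll V,\qquad \sigma_N^2-\sum_{r=1}^R\|F_r\|_2^2\ll V^2 .
\end{equation}

Let $1\le r\le R$. The increments of $Z_{r+1}(n)$ are at most $m^{O(1)}2^{-(r+1)W}$, and so is $1/N$. Summation by parts gives
\[
 |\bE_N\,e(\xi Z_{r+1}(n)+n\omega)|\le m^{O(1)}2^{-(r+1)W}/\|\omega\| .
\]
By Corollary 1, this is negligible for $\omega=\gamma$ and for $\omega=\gamma+\gamma'\ne0$, whenever $\gamma,\gamma'$ occur in $F_r$. Hence
\[
 \bE_N\,X_re(\xi Z_{r+1})\approx0,\qquad \bE_N\,X_r^2e(\xi Z_{r+1})\approx\|F_r\|_2^2\;\bE_N\,e(\xi Z_{r+1}).
\]
Expanding $e(\xi X_r)$ to second order, we obtain
\[
 \bE_N\,e(\xi Z_r)=\exp(-2\pi^2\xi^2\|F_r\|_2^2)\,\bE_N\,e(\xi Z_{r+1})+O(|\xi|^3V^3+|\xi|/m).
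\]
We iterate this and use \eqref{blocks}. The total error is $O(\sqrt m\,|\xi|^3V^3+\xi^2V^2+|\xi|V)$, which proves the first assertion.

Let $F^*=F_1+\dots+F_R$. The same decomposition shows that $\|A_N+F^*\|_2\ll V=o(\sigma_N)$. Also $\int e(\xi F^*)\,d\bx=\int\bE_Ne(\xi Z_1)\,d\bx$. The second assertion follows by dominated convergence. \qed

\medskip\noindent
{\bf Proof of Theorem 2.} By the bounds in Theorem 1 and by Lemma 7, the characteristic function of $(S_n-A_N)/\sigma_N$ at a point $|u|\le m^{1/16}$ differs from $\exp(-u^2/2)$ by $O(m^{-1/4+6\eps}(|u|+|u|^3))$. Esseen's smoothing inequality bounds the distance between the distribution functions by $O(m^{-1/16+6\eps})$. \qed

\bigskip\noindent
{\bf 2.5. The characteristic function away from zero.}

\medskip\noindent
{\bf Lemma 8.} {\it Let $0<\kappa\le1/20$ and $H=2^{[m/2]}$. Uniformly in $\omega\in\RR$ and $m^{-d/2+\kappa}\le|\xi|\le1/2$,}
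\[
 \|f_H(\xi,\omega;\cdot)\|_{L^2(\TT^d)}\ll m^{-2d}.
\]
{\bf Proof.} For a real function $G$, write $\partial_{\bz}G=G(\cdot+\bz)-G$ and
\[
 J_\omega(G)=\int_{\TT^d}\big|\bE_H\,e(\xi G(\bx+n\bv_0)+n\omega)\big|^2d\bx .
\]
By \eqref{trunc}, it suffices to show that $J_\omega(F)$ is negligible.

\medskip
{\sf Step 1. A column of good cubes.} Put $\eps=\kappa/(5d)$. We distinguish two cases:
\[
 \text{(a)}\ \ |\xi|<m^{-1/5},\ \ s_0=(\xi^{-2}m^{-2\eps})^{1/d};\qquad\quad
 \text{(b)}\ \ |\xi|\ge m^{-1/5},\ \ s_0=m^{1/2}.
\]
In both cases $m^{1/(3d)}\le s_0\le m^{1-10\eps}$. Apply Lemma 4 to the cube of Lemma 5. Some column of the resulting grid in the direction $j_1$ contains $\gg(m/s)^{1-\eps}$ good cubes, of side $s\asymp s_0$. We keep every $C_1$-th of them, where the integer $C_1=C_1(d)$ will be chosen below. This gives cubes
\[
 \cC_r=(a_r,b_2,\dots,b_d)+[0,s]^d\subset[cm,m/(4d)]^d,\qquad 1\le r\le R,
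\]
with $R\gg(m/s)^{1-\eps}$ and $a_{r+1}\ge a_r+C_1s$. They are good for all $\pm qy_i\bv_i$. Note that $2^{-s}$ is negligible and $s=o(m)$. Put
\[
 b=b_2+\dots+b_d,\quad \tau_0=2^{a_r+b+ds},\quad \tau_1=2^{-a_r},\quad \tau_i=2^{-b_i}\ \ (i\ge2).
\]
Only $\tau_0$ and $\tau_1$ depend on $r$. We have $\tau_0\le2^{m/4}$, $\tau_0\cdots\tau_d=2^{ds}$, and $2^{j_i}\tau_i\ge1$ for $\bj\in\cC_r$ and $0\le i\le d$.

Let $t$ be uniformly distributed on an interval of length $\tau_i$, and let $\bj\in\cC_r$. Then $qt\,u_{\bj}\bv_i$ runs over a segment of length $\gg1$. Hence $\|qt\bv_i\|_{\bj}\le\delta$ with probability $O(\delta)$. Using a unit net in $\cC_r$, we see that
\begin{equation}\label{random}
 \cC_r\ \text{is good for}\ qt\bv_i,\ \text{except with negligible probability.}
\end{equation}
For each $r$ we fix $t_0=h_r\in[0,\tau_0]$ and $t_1\in[0,\tau_1]$ so that $\cC_r$ is good for $qt_0\bv_0$ and $qt_1\bv_1$.

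\medskip
{\sf Step 2. Differences in the directions $2,\dots,d$.} For $i\ge2$ let $t_i=t_i'-t_i''$, where all $t_i',t_i''$ are independent and uniform on $[0,\tau_i]$. With $n,n'$ independent and uniform in $\{0,\dots,H-1\}$,
\[
 J_\omega(G)=\bE_{n,n'}\,e((n-n')\omega)\int_{\TT^d}e(\xi\partial_{(n-n')\bv_0}G).
\]
Translation invariance and the Cauchy--Schwarz inequality give $|\int e(G')|^2\le\bE_{t_i}\int e(\partial_{t_i\bw_i}G')$ for any real $G'$. Hence $J_\omega(G)^2\le\bE_{t_i}J_0(\partial_{t_i\bw_i}G)$, and
\[
 J_\omega(F)^{2^{d-1}}\le\bE_{t_2,\dots,t_d}\,J_0(\partial_{t_2\bw_2}\cdots\partial_{t_d\bw_d}F).
\]
By \eqref{random}, it suffices to consider fixed $t_2,\dots,t_d$ such that every $\cC_r$ is good for $qt_2\bv_2,\dots,qt_d\bv_d$. Uniformly on the torus,
\[
 \partial_{t_2\bw_2}\cdots\partial_{t_d\bw_d}F\approx P:=
 \sum_{\substack{\gamma\in\cE\\ \tau_i|\gamma^{(i)}|\ge2^{-s}\ (i\ge2)}}
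 c_\gamma\prod_{i=2}^d\big(e(t_i\gamma^{(i)})-1\big)\,\chi_\gamma .
\]
Since $\nu(\gamma)\le Q$, the frequencies of $P$ satisfy
\begin{equation}\label{freq}
 |\gamma|\max(1,|\gamma^{(1)}|)\le Q\,2^{ds-b}.
\end{equation}
In particular, $P(\bz+t\bv_0)\approx P(\bz)$ for $|t|\le1$. So in $J_0(P)$ we may integrate over $\XX$ instead of $\TT^d$. From now on all norms are taken on $\XX$.

\medskip
{\sf Step 3. One contraction for each cube.} Define
\[
 G_0=e(\xi P),\qquad G_r=\tfrac12\big(G_{r-1}+G_{r-1}(\cdot+h_r\bv_0)\big).
\]
The ratio $(h_1+\dots+h_R)/H$ is negligible. Hence $\bE_HG_0(\bz+n\bv_0)\approx\bE_HG_R(\bz+n\bv_0)$, and $J_0(P)\lesssim\|G_R\|_2^2$. Let
\[
 \cE_r=\{\gamma\in\cM \;|\; \Nm\gamma\le Q,\ \ \tau_i|\gamma^{(i)}|\ge2^{-s}\ \ (0\le i\le d)\}.
\]
For $\gamma\in\cE_r$ we also have $\tau_i|\gamma^{(i)}|\le Q2^{2ds}$. So $|\gamma|$ is negligible, $|\gamma^{(i)}|\ge1$ for $i\ge1$, and $\cE_r\subset\cE$. We have
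\[
 \partial_{t_0\bv_0}\partial_{t_1\bv_1}P\approx Y_r:=
 \sum_{\gamma\in\cE_r}c_\gamma\prod_{i=0}^d\big(e(t_i\gamma^{(i)})-1\big)\,\chi_\gamma .
\]
Put $\rho_r=\|\sin(\pi\xi Y_r)\|_2^2$. We claim that
\begin{equation}\label{contr}
 \|G_r\|_2^2\lesssim(1-\rho_r/4)\,\|G_{r-1}\|_2^2 .
\end{equation}

Write $G_{r-1}=G_0\Psi$. If $r=1$, then $\Psi=1$. Otherwise $\Psi$ is an average of functions $e(\xi\partial_{h\bv_0}P)$ with $0\le h\le2^{a_{r-1}+b+ds+1}$. For these $h$, \eqref{freq} gives
\[
 |\partial_{t\bv_1}\partial_{h\bv_0}P|\le m^{O(1)}|t|\,2^{a_{r-1}+2ds}.
\]
Thus $\Psi(\bz+t\bv_1)\approx\Psi(\bz)$ for $|t|\le T:=2^{-a_r+(C_1-3d)s}$. Now
\[
 \|G_r\|_2^2=\tfrac12\|G_{r-1}\|_2^2+\tfrac12\,{\rm Re}\int_{\XX}e(\xi\partial_{h_r\bv_0}P(\bz))\,
 \Psi(\bz+h_r\bv_0)\overline{\Psi(\bz)}\,d\bz .
\]
Replace $\bz$ by $\bz+t\bv_1$ and average over $0\le t\le T$. Since $|\Psi|=|G_{r-1}|$, the modulus of the integral is $\lesssim\beta\|G_{r-1}\|_2^2$, where
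\[
 \beta=\sup_{\bz}\Big|\frac1T\int_0^Te\big(\xi\partial_{h_r\bv_0}P(\bz+t\bv_1)\big)\,dt\Big| .
\]
For $C_1>3d$ the ratio $t_1/T$ is negligible. So we may replace the last integrand by the mean of its values at $t$ and $t+t_1$. The modulus of this mean is $\approx|\cos(\pi\xi Y_r)|\le1-\frac12\sin^2(\pi\xi Y_r)$. Hence
\[
 \beta\lesssim1-\frac12\inf_{\bz}\frac1T\int_0^T\sin^2\big(\pi\xi Y_r(\bz+t\bv_1)\big)\,dt .
\]
Let $u=u_{\bj}$ with $\bj=(a_r,b_2,\dots,b_d)$, and write $\sin^2(\pi\xi Y_r(\bz))=\psi(u\bz)$. For $\gamma\in\cE_r$ the conjugates of $\gamma/u$ are at most $2^{3ds}$ in absolute value. So the derivatives of $\psi$ of order at most $2d+2$ are $O(2^{C_2s})$, with an integer $C_2=C_2(d)$. By \eqref{norm}, $|\gamma^{(1)}|\gg(\max_i|\gamma^{(i)}|)^{-d}$ for $0\ne\gamma\in\cM$. Therefore the last average differs from $\int\psi=\rho_r$ by at most
\[
 \sum_{\gamma\ne0}\frac{|\widehat\psi(\gamma)|}{Tu^{(1)}|\gamma^{(1)}|}\ll2^{(C_2+3d-C_1)s}.
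\]
We take $C_1=C_2+3d+1$. Then $\beta\lesssim1-\rho_r/2$, and \eqref{contr} follows.

It remains to show that $\rho_1+\dots+\rho_R\gg m^{\eps}$. Let $\cZ$ be the list of the $2d+1$ points $-y_1\bv_1,\dots,-y_d\bv_d$, $t_0\bv_0,\dots,t_d\bv_d$. The cube $\cC_r$ is good for all $q\bz$, $\bz\in\cZ$. By \eqref{coef},
\begin{equation}\label{Y}
 (-1)^dY_r\approx\sum_{\gamma\in\cE_r}\tilde c_\gamma\chi_\gamma,\qquad
 \tilde c_\gamma=\frac{D\prod_{\bz\in\cZ}(\chi_\gamma(\bz)-1)}{(2\pi\ii)^{d+1}\gamma^{(0)}\cdots\gamma^{(d)}} .
\end{equation}

{\sf Step 4. Case} (a). Corollary 2 and \eqref{Y} give $\|Y_r\|_2^2\gg s^{d-\eps}$. Each orbit has $O(s^d)$ points in $\cE_r$, so Lemma 2 gives $\|Y_r\|_4^4\ll s^{2d}\log^4m$. We have $\sin^2x\ge x^2-x^4/3$ and $\xi^2s^d\asymp m^{-2\eps}$. Hence $\rho_r\gg m^{-3\eps}$. Since $R\gg m^{9\eps}$, this is enough.

\medskip
{\sf Step 5. Case} (b). Here we use the fact that $Y_r$ is close to an integer valued function. For $\bt=(t_0,\dots,t_d)$, let $\cN_{\bt}(\bz)$ be the number of points of $\Gamma$ in the box with opposite corners $\bz$ and $\bz+\bt$, multiplied by the sign of $t_0\cdots t_d$. Its Fourier coefficient at $\gamma\ne0$ is
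\[
 D\prod_{i=0}^d\frac{e(t_i\gamma^{(i)})-1}{2\pi\ii\gamma^{(i)}} .
\]
Therefore
\[
 Y^*:=\partial_{-y_1\bv_1}\cdots\partial_{-y_d\bv_d}\cN_{\bt}=\sum_{\gamma\ne0}\tilde c_\gamma\chi_\gamma .
\]
Group the $\gamma$ according to the integers $l_i$ with $2^{l_i-1}<\tau_i|\gamma^{(i)}|\le2^{l_i}$. Put $v=\sum_i l_i-ds$ and $w=-\min(0,l_0,\dots,l_d)$. In such a group $\Nm\gamma\asymp2^v$, so $v\ge-O(1)$. The group has $O(2^v)$ elements and contributes $O(2^{-v-2w})$ to $\sum|\tilde c_\gamma|^2$. There are $O((s+|v|+w)^d)$ groups with given $v$ and $w$. If $\gamma\notin\cE_r$, then $v\ge\log Q$ or $w\ge s-1$. It follows that
\begin{equation}\label{Ystar}
 \|(-1)^dY_r-Y^*\|_2^2\ll m^d/Q=o(1).
\end{equation}

By Corollary 2, assertion (i) of Lemma 6 holds for $\cZ$ at some $\bj$, with $\delta'\gg1$. Define $\bt^*$ by $t_i^*=\delta'2^{-j_i-1}$. Decreasing $\delta'$ if necessary, we see from \eqref{norm} that $\cN_{\bt^*}$ is the indicator of a subset of $\XX$ of measure $\gg1$. Comparing Fourier coefficients, we get
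\[
 Y^{**}:=\partial_{t_0^*\bv_0}\cdots\partial_{t_d^*\bv_d}Y^*=\Big(\prod_{\bz\in\cZ}\partial_{\bz}\Big)\cN_{\bt^*}.
\]
The right side is a signed sum of translates of this indicator. By (i), one translate is disjoint from all the others. So $Y^{**}=\pm1$ on a set of measure $\gg1$. Using $|\sin(x-x')|\le|\sin x|+|\sin x'|$, we obtain
\[
 2^{d+1}\|\sin(\pi\xi Y^*)\|_2\ge\|\sin(\pi\xi Y^{**})\|_2\gg|\xi| .
\]
By \eqref{Ystar}, $\rho_r\gg\xi^2\ge m^{-2/5}$. Since $R\gg m^{(1-\eps)/2}$, this is again enough. \qed

\bigskip\noindent
{\bf 2.6. The end of the proof.}

\medskip\noindent
{\bf Proof of Theorem 3.} The identity $S_{n+h}(\bx)=S_n(\bx)+S_h(\bx+n\balpha)$ gives
\begin{equation}\label{cocycle}
 |f_N(\xi,\omega;\bx)|\le\bE_N|f_H(\xi,\omega;\bx+n\balpha)|+2H/N .
\end{equation}
Take $\kappa=1/20$ and $\xi_0=m^{-d/2+\kappa}$, and fix $\omega$. We bound $\bE_N$ by $2\bE_{2^m}$, and use Lemma 8, Markov's inequality and the Borel--Cantelli lemma. For almost all $\bx$ and all large $N$ we get
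\[
 \int_{\xi_0\le|\xi|\le1/2}|f_N(\xi,\omega;\bx)|\,d\xi\ll m^{-d}.
\]
Now let $|\xi|\le\xi_0$. If $\omega\notin\ZZ$, summation by parts gives $f_N\ll_\omega|\xi|+1/N$, and the integral of this is $O(m^{-d+2\kappa})$. If $\omega\in\ZZ$, the error in Lemma 7 has integral $O(m^{-d/2-1/20+3\eps})$. By the bounds in Theorem 1, we conclude that
\begin{equation}\label{L1}
 \sigma_N\int_{-1/2}^{1/2}\big|f_N(\xi,\omega;\bx)-\one_{\{\omega\in\ZZ\}}\,e(\xi A_N)\exp(-2\pi^2\xi^2\sigma_N^2)\big|\,d\xi\longrightarrow0 .
\end{equation}
For almost all $\bx$ this holds simultaneously for all $\omega=\bk\cdot\balpha-l|B|$ with $\bk\in\ZZ^d$ and $l\in\ZZ$.

Let $g(\bx,t)=e(\bk\cdot\bx)\psi(t)$, where $\psi$ is continuous, $\psi(t)\ll(1+t^2)^{-1}$, and $\widehat\psi$ has compact support. Since $e(lS_n)=e(-nl|B|)$, Fourier inversion gives
\begin{multline*}
 \bE_N\,g(\bx+n\balpha,S_n-t)\\
 =e(\bk\cdot\bx)\sum_{l\in\ZZ}\int_{-1/2}^{1/2}\widehat\psi(l+\xi)\,e(-(l+\xi)t)\,f_N(\xi,\bk\cdot\balpha-l|B|;\bx)\,d\xi .
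\end{multline*}
By \eqref{L1}, the product of this expression and $\sigma_N$ equals
\[
 e(\bk\cdot\bx)\,\varphi\Big(\frac{t-A_N}{\sigma_N}\Big)\sum_{l:\;\bk\cdot\balpha-l|B|\in\ZZ}\widehat\psi(l)\,e(-lt)+o(1),
\]
uniformly in $t$. If $\bk\ne0$ and $|B|\notin K\setminus\QQ$, the sum is empty. If $\bk=0$ and $|B|$ is irrational, it equals $\int\psi$. If $\bk=0$ and $|B|$ has denominator $b$, then $\GG=b^{-1}\ZZ$, and for $t\in\GG$ the sum equals $b^{-1}\sum_{j\in\ZZ}\psi(j/b)$ by Poisson's formula. In each case it is $\int g\,d\mu$.

Now let $g$ be as in the theorem. Extend it to a continuous compactly supported function on $\TT^d\times\RR$. Given $\eta>0$, convolution with Fej\'er kernels gives a finite sum $g'$ of products of the above kind with $|g-g'|\le\eta(1+t^2)^{-1}$. If $g$ does not depend on $\bx$, only $\bk=0$ occurs. The function
\[
 \psi_0(t)=\frac{\sin^2t}{t^2}+\frac{\sin^2(t+1)}{(t+1)^2}\asymp\frac1{1+t^2}
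\]
is itself admissible. So replacing $g$ by $g'$ causes an error $O(\eta)$, and the limit formula follows.

To prove \eqref{anti}, apply Lemma 8 with $\kappa\le\eps$ and with $m'=[c'm]$ in place of $m$, where $c'>0$ is small. The function $f_H(\xi,0;\cdot)$ is constant on each of $O(H^d)$ convex sets that partition $[0,1)^d$. By \eqref{norm}, $\|\bk\cdot\balpha\|\gg|\bk|^{-d}$. The Erd\H{o}s--Tur\'an--Koksma inequality and the bound for isotropic discrepancy [KN, Chapter 2] now show that the proportion of $n<N$ with $\bx+n\balpha$ in a convex set differs from its volume by $O(N^{-c''})$, for some $c''>0$, uniformly in $\bx$. For small $c'$, \eqref{cocycle} therefore gives $f_N(\xi,0;\bx)\ll m^{-2d}$ for all $\bx$ and $(m')^{-d/2+\kappa}\le|\xi|\le1/2$. Since $\widehat\psi_0$ is supported in $[-1/2,1/2]$, we get $\bE_N\psi_0(S_n-t)\ll m^{-d/2+\kappa}$, and \eqref{anti} follows. \qed

\medskip\noindent
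{\bf Proof of Theorem 4.} If $|B|\in K\setminus\QQ$, then $\bk\cdot\balpha-l|B|\in\ZZ$ for some $\bk\ne0$ and $l\in\ZZ$. The function $e(\bk\cdot\bx+lt)$ is then invariant and not constant.

Let $|B|\notin K\setminus\QQ$. By Theorem 3, for almost all $(\bx,t)$ and all continuous compactly supported $g$,
\begin{equation}\label{visits}
 \frac{\sigma_N}{N}\,\Sigma_Ng(\bx,t)=\varphi\big(A_N(\bx)/\sigma_N\big)\int g\,d\mu+o(1).
\end{equation}
By Lemma 7 and Fatou's lemma, $A_N(\bx)/\sigma_N$ has a bounded subsequence for almost all $\bx$. Fix such a function $g_0\ge0$ with $g_0\ge1$ on $\{0\le t<1\}$. Along this subsequence, $\Sigma_Ng_0\to\infty$ and $\Sigma_Ng/\Sigma_Ng_0\to\int g/\int g_0$. The first relation shows that $T_B$ is conservative.

Let $p>0$ be an integrable function. By Hopf's ratio theorem [Aa, \S2.2], $\Sigma_Ng/\Sigma_Np$ converges almost everywhere to the conditional expectation of $g/p$ on the invariant sets, for the measure $p\,d\mu$. The second relation shows that this limit equals $\int g$ times a fixed function. By continuity the same is true for all $g\in L^1(\mu)$. Taking $g=p$, we see that the fixed function is constant. So $T_B$ is ergodic.

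Hopf's theorem now extends \eqref{visits} to every $g\in L^1(\mu)$, and Lemma 7 gives the limit law. Finally, for $0<\eta<1/2$ there is a set $E\subset\{0\le t<1\}$ with $\mu(E)>1-\eta$ on which $\sigma_NN^{-1}\Sigma_Ng_0$ is bounded uniformly in $N$. Then $\Sigma_N\one_E\ll N/\sigma_N$ on $E$. By \eqref{visits}, bounded convergence and Lemma 7,
\[
 \frac{\sigma_N}{N}\,a_N=\frac1{\mu(E)}\int_E\varphi(A_N/\sigma_N)\,d\mu+o(1)=\int_{\RR}\varphi^2+O(\eta)+o(1).
\]
Since $\int\varphi^2=1/(2\sqrt\pi)$ and $\eta$ is arbitrarily small, the theorem follows. \qed

\bigskip
\begin{center}{\bf Appendix}\end{center}

\noindent
The following lemma completes the proof of Theorem 1.

\medskip\noindent
{\bf Lemma 9.} {\it For almost all $\by$ we have $\sigma_N^2\sim c_{\balpha}(\ln N)^d$, where}
\begin{equation}\label{const}
 c_{\balpha}=\frac{2^dD^2}{(2\pi)^{2d+2}\,d!\,R_U}\sum_{\gamma\in(\cM\setminus\{0\})/U}\frac1{(\Nm\gamma)^2}.
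\end{equation}
{\bf Proof.} Since $\sigma_N$ is monotone, it suffices to take $N=2^m$ with $m$ a square. Fix $T\ge1$. By Lemma 1, the terms with $\nu(\gamma)>T$ contribute $O(m^dT^{-1/2})$. The other terms lie in finitely many orbits, and only $O_T(m^{d-1})$ of them have $|\gamma^{(i)}|<1$ for some $i\ge1$.

Fix an orbit of norm at most $T$. Let $E_m$ be the set of its elements with $2^{-m}\le|\gamma|<1/2$ and $|\gamma^{(i)}|\ge1$ for all $i\ge1$. Counting points of the logarithmic lattice in a simplex, we get $\#E_m\sim(\ln N)^d/(d!\,R_U)$. By \eqref{coef}, for $\gamma\in E_m$,
\[
 |c_\gamma|^2=\frac{2^dD^2}{(2\pi)^{2d+2}(\Nm\gamma)^2}\prod_{i=1}^d\big(1-\cos(2\pi y_i\gamma^{(i)})\big)+O(|\gamma|).
\]
Each dyadic range of any one conjugate contains $O(m^{d-1})$ elements of $E_m$. So the error terms add up to $O(m^{d-1})$. Expand the product. Let $I\subset\{1,\dots,d\}$ be nonempty, and let $l\in I$. Over any fixed bounded box of values of $\by$,
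\begin{multline*}
 \int\Big(\sum_{\gamma\in E_m}\prod_{i\in I}\cos(2\pi y_i\gamma^{(i)})\Big)^2d\by\\
 \ll\sum_{\gamma,\beta\in E_m}\min\Big(1,\frac1{\big||\gamma^{(l)}|-|\beta^{(l)}|\big|}\Big)\ll m^{2d-1}.
\end{multline*}
Since $\sum1/m$ converges over the squares, these sums of cosines are $o(m^d)$ for almost all $\by$. Only the constant term of the product remains. We sum over the orbits and let $T\to\infty$. \qed

\medskip
If $\cM=\cO_K$ and $K$ has class number one, then the sum in \eqref{const}, divided by $R_U$, equals $2\zeta_K(2)/R_K$. The functional equation gives $c_{\balpha}=|\zeta_K(-1)|/(d!\,D\,R_K)$. In the example of \S1, $D=7$ and $\zeta_K(-1)=-1/21$.

\bigskip\noindent
{\bf Bibliography.}

\medskip
[Aa] Aaronson, J., An Introduction to Infinite Ergodic Theory, Amer. Math. Soc., Providence, 1997.

[ABN] Aaronson, J., Bromberg, M., Nakada, H., Discrepancy skew products and affine random walks, arXiv:1603.07233.

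[AK] Aaronson, J., Keane, M., The visits to zero of some deterministic random walks, Proc. London Math. Soc. (3) 44 (1982), 535--553.

[ADDS] Avila, A., Dolgopyat, D., Duryev, E., Sarig, O., The visits to zero of a random walk driven by an irrational rotation, Israel J. Math. 207 (2015), 653--717.

[BW] Baker, A., W\"ustholz, G., Logarithmic forms and group varieties, J. Reine Angew. Math. 442 (1993), 19--62.

[Be] Beck, J., Randomness of the square root of 2 and the giant leap, Parts 1 and 2, Period. Math. Hungar. 60 (2010), 137--242, and 62 (2011), 127--246.

[BG] Bombieri, E., Gubler, W., Heights in Diophantine Geometry, Cambridge Univ. Press, 2006.

[BU] Bromberg, M., Ulcigrai, C., A temporal central limit theorem for real-valued cocycles over rotations, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 2304--2334.

[CC] Chevallier, N., Conze, J.-P., Ergodicity of cocycles over 2-dimensional rotations, arXiv preprint.

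[Do] Dolgopyat, D., On decay of correlations in Anosov flows, Ann. of Math. 147 (1998), 357--390.

[DF] Dolgopyat, D., Fayad, B., Deviations of ergodic sums for toral translations II. Boxes, Publ. Math. IH\'ES 132 (2020), 293--352.

[DS1] Dolgopyat, D., Sarig, O., Temporal distributional limit theorems for dynamical systems, J. Stat. Phys. 166 (2017), 680--713.

[DS2] Dolgopyat, D., Sarig, O., Generic points on the staircase and irregularities in uniform distribution, arXiv:2609.33590.

[DJ] Dyatlov, S., Jin, L., Dolgopyat's method and the fractal uncertainty principle, Anal. PDE 11 (2018), 1457--1485.

[EF] Evertse, J.-H., Ferretti, R.G., A further improvement of the Quantitative Subspace Theorem, Ann. of Math. 177 (2013), 513--590.

[ESS] Evertse, J.-H., Schlickewei, H.P., Schmidt, W.M., Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.

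[FW] Faltings, G., W\"ustholz, G., Diophantine approximations on projective spaces, Invent. Math. 116 (1994), 109--138.

[FH] Fr\"uhwirth, L., Hauke, M., On Birkhoff sums that satisfy no temporal distributional limit theorem for almost every irrational, arXiv preprint.

[KN] Kuipers, L., Niederreiter, H., Uniform Distribution of Sequences, Wiley, New York, 1974.

[Le1] Levin, M.B., On the Gaussian limiting distribution of lattice points in a parallelepiped, Unif. Distrib. Theory 11 (2016), no. 2, 45--89; arXiv:1307.2076.

[Le2] Levin, M.B., Temporal central limit theorem for a multidimensional adding machine, Unif. Distrib. Theory 20 (2025), 178--223; arXiv:2001.00796.

[Or] Oren, I., Ergodicity of cylinder flows arising from irregularities of distribution, Israel J. Math. 44 (1983), 127--138.

\end{document}
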